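\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{mcorollary}{Main Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\emptyset}{\varnothing}

\title{Counting Independent Sets in Graphs\\ with Few Minimal Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the independent sets of a graph with $n$ vertices and $s$ minimal separators can be counted exactly, with arbitrary weights, in time $(n+s)^{O(\log(n+s))}$. Hence they can be counted in time $n^{O(\log n)}$ in every graph class with polynomially many minimal separators. For independent sets and induced packings, this gives a quasi-polynomial answer to the counting question of Fomin, Todinca and Villanger.
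\end{abstract}

\section*{Introduction}

A \emph{minimal separator} of a graph is an inclusion-wise minimal set separating some pair of vertices. A class of graphs is \emph{tame} if its $n$-vertex members have $n^{O(1)}$ minimal separators. Weakly chordal graphs and polygon-circle graphs are tame (see \cite{FTV15}), and so are the graphs with no theta, pyramid, prism or turtle \cite{ACDTTV22}. Bouchitt\'e and Todinca \cite{BT01,BT02} turned tameness into an algorithmic tool by means of \emph{potential maximal cliques}. Building on their work, Fomin and Villanger \cite{FV10} and Fomin, Todinca and Villanger \cite{FTV15} showed that many optimisation problems are polynomial on every tame class. The simplest of them is \textsc{Maximum Independent Set}.

These algorithms do not count. They search, for each solution, a tree decomposition that suits it, and one solution is usually suited by many decompositions. Fomin, Todinca and Villanger left open whether this double counting can be overcome \cite{FTV15}. The question is already open for independent sets, whose counting is $\#$P-complete in general \cite{PB83}. Polynomial algorithms are known for particular classes, such as chordal graphs \cite{OUU08}, cocomparability graphs \cite{DM19} and, through $\beta$-acyclic hypergraphs, chordal bipartite graphs \cite{BCM15}. Each of them uses an ordering specific to the class. We know of no subexponential algorithm that applies to all tame classes.

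\paragraph{Our contributions and approach}
We give a counting algorithm for all graphs whose running time depends only on the numbers of vertices and of minimal separators.

\begin{mtheorem}
The weighted independence polynomial of a graph with $n$ vertices and $s$ minimal separators can be computed deterministically in time $(n+s)^{O(\log(n+s))}$.
\end{mtheorem}

The algorithm needs no representation of the graph and no further structural assumption. It also counts packings of connected subgraphs (Theorem~\ref{thm:main}).

\begin{mcorollary}
In every tame class, the independent sets of each size, the maximum independent sets and the induced matchings can be counted in time $n^{O(\log n)}$.
\end{mcorollary}

In particular, none of these problems is $\#$P-hard on a tame class, unless every function in $\#$P can be computed in quasi-polynomial time. Our result falls short of a full answer to the question of \cite{FTV15} in two ways. The running time is quasi-polynomial rather than polynomial, and we treat packings of listed connected sets rather than all induced subgraphs of bounded treewidth.

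We use the usual subproblems, the \emph{blocks}, and proceed in three steps. First, we attach to each block a bramble \cite{ST93}, chosen so that deleting \emph{any union} of the potential maximal cliques that hit it leaves only smaller blocks. Inclusion--exclusion then gives a recurrence with exponentially many terms. Second, a multiplicative M\"obius inversion rewrites this recurrence as a percolation problem, in which blocks are chosen independently and no component of their union may be too large. This step is a finite form of the cluster expansion \cite{SS05}, which was recently used for another exact counting problem in \cite{AKW26}. Its benefit is that any set of vertices can now be deleted at no cost. Third, we select a potential maximal clique by a decision tree with logarithmically many costly answers. The tree combines the growth of a connected set, as in the path argument of Gy\'arf\'as \cite{Gya87}, with branching on a frequent vertex, as in \cite{FK96}. Its leaves are evaluated by iterating the two-terminal reliability recurrence of Provan and Ball \cite{PB84}.

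Section~\ref{sec:def} contains the definitions and the results we quote. The bramble is studied in Section~\ref{sec:free}, and the algorithm is described in Section~\ref{sec:count}. Section~\ref{sec:app} lists consequences.

\section{Definitions and notations}\label{sec:def}

For a statement $E$, we let $[E]$ be $1$ if $E$ holds and $0$ otherwise.

\subsection{Graphs and packings}

Let $G=(V,E)$ be a graph with $n\ge 2$ vertices. For $X\subseteq V$, we write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]:=X\cup N(X)$. A set is \emph{connected} if it is non-empty and induces a connected subgraph. The \emph{components} of a set $U$ are the vertex sets of the components of $G[U]$. Two sets \emph{touch} if they intersect or are joined by an edge. Otherwise they are \emph{anticomplete}.

Let $\cP$ be a list of connected sets, possibly with repetitions, and let each $P\in\cP$ have a weight $w(P)$ in a commutative ring $A$. A \emph{packing} is a sublist of $\cP$ whose members are pairwise anticomplete. For $U\subseteq V$, let
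\[
Z(U):=\sum_{I}\ \prod_{P\in I}\lambda\, w(P)\ \in A[\lambda],
\]
where $I$ ranges over the packings whose members are contained in $U$. When $\cP$ is the list of singletons, $Z(V)$ is the weighted independence polynomial of $G$.

Observe that $Z(U)$ is the product of the values $Z(C)$ over the components $C$ of $U$. It has degree at most $n$ and constant term $1$. We therefore compute in $A[\lambda]/(\lambda^{n+1})$, where an element with constant term $1$ is inverted with $O(n^2)$ ring operations of $A$.

\subsection{Minimal separators, blocks and potential maximal cliques}

A component $C$ of $V\setminus S$ is \emph{full} for $S$ if $N(C)=S$. The minimal separators are exactly the sets with at least two full components, and we let $s$ be their number. Each minimal separator of a component of $G$ is one of $G$, so we may treat the components separately. \emph{From now on, $G$ is connected.}

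A \emph{block} is a component of $V\setminus N[X]$ for some connected set $X$. We let $b$ be the number of blocks.

\begin{fact}\label{fact:block}
\begin{enumerate}
\item If $P$ and $X$ are anticomplete connected sets and $N(P)\subseteq N(X)$, then $P$ is a block.
\item The blocks are the full components of the minimal separators. In particular, $b\le ns$.
\end{enumerate}
\end{fact}

\begin{proof}
In the first statement, $P$ is a component of $V\setminus N[X]$. If $P$ is a component of $V\setminus N[X]$, then $N(P)\subseteq N(X)$, so both $P$ and the component of $V\setminus N(P)$ containing $X$ are full for $N(P)$. Conversely, two distinct full components of a set satisfy the hypothesis of the first statement.
\end{proof}

We use the following characterisation from \cite{BT01} as a definition. A set $T\subseteq V$ is a \emph{potential maximal clique} if
\begin{itemize}
\item no component of $V\setminus T$ is full for $T$, and
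\item for any two distinct non-adjacent vertices $t,t'\in T$, some component $C$ of $V\setminus T$ satisfies $t,t'\in N(C)$.
\end{itemize}

\begin{theorem}[\cite{BBC00,BT02}]\label{thm:list}
The graph $G$ has $O(n(s+1)^2)$ potential maximal cliques. Its minimal separators and its potential maximal cliques can be listed in time polynomial in $n+s$.
\end{theorem}

\section{Free sets}\label{sec:free}

In this section we fix a set $K$ that is either a block or $V$. If $K$ is a block, let $Q$ be a full component for $N(K)$ other than $K$, and let
\[
\cG:=\{K\}\cup\{Q\cup\{x\}\mid x\in N(K)\}.
\]
If $K=V$, let $\cG:=\{V\}$. In both cases the members of $\cG$ are connected and pairwise touch. Let $\cB$ be an inclusion-wise maximal family of blocks such that the members of $\cG\cup\cB$ still pairwise touch. It can be found greedily.

We call a connected set \emph{big} if it touches every member of $\cG\cup\cB$, and \emph{small} otherwise. The members of $\cG\cup\cB$ are big, and so is every connected superset of a big set.

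\begin{lemma}\label{lem:big}
\begin{enumerate}
\item If $X$ is small, then exactly one component of $V\setminus N[X]$ belongs to $\cB$. We denote it by $B(X)$. A member of $\cB$ is anticomplete to $X$ if and only if it is contained in $B(X)$.
\item Any two big sets touch.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be connected and anticomplete to a big set $Y$. The component of $V\setminus N[X]$ containing $Y$ is a big block, so it belongs to $\cB$ by maximality. In particular $X$ is small, which proves the second statement.

If $X$ is small, we can take $Y\in\cG\cup\cB$, and we obtain a component $B(X)\in\cB$. A member of $\cB$ anticomplete to $X$ lies in a component of $V\setminus N[X]$ and touches $B(X)$, so it lies in $B(X)$. The converse is clear.
\end{proof}

A set $O\subseteq V$ is \emph{free} if all its components are small. Subsets of free sets are free. Let $\cT$ be the family of the potential maximal cliques $T$ such that $V\setminus T$ is free. Every big set meets every member of $\cT$. The next lemma is a form of the familiar link between brambles and potential maximal cliques.

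\begin{lemma}\label{lem:free}
A set is free if and only if it is disjoint from some member of $\cT$.
\end{lemma}

\begin{proof}
It suffices to show that $T:=V\setminus J$ is a potential maximal clique whenever $J$ is a maximal free set. Let $C$ be a component of $J$. The set $B(C)$ is big, so it meets $T$, and it is disjoint from $N(C)$. Hence $C$ is not full for $T$.

For $t\in T$, let $Y_t$ be the union of $\{t\}$ and the components of $J$ adjacent to $t$. Since $J\cup\{t\}$ is not free, $Y_t$ is big. If $t,t'\in T$ are distinct and non-adjacent, then $Y_t$ and $Y_{t'}$ touch by Lemma~\ref{lem:big}. This is possible only if some component of $J$ is adjacent to both $t$ and $t'$.
\end{proof}

We now show that the sets produced by inclusion--exclusion over $\cT$ fall apart into blocks. This is the reason for the choice of $\cG$.

\begin{lemma}\label{lem:pieces}
Let $U$ be one of the following sets:
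\begin{enumerate}
\item $K\setminus(T_1\cup\dots\cup T_k)$, where $k\ge1$ and $T_1,\dots,T_k\in\cT$;
\item $K\setminus N[X]$, where $X\subseteq K$ is big.
\end{enumerate}
Then every component of $U$ is a block properly contained in $K$.
\end{lemma}

\begin{proof}
Let $P$ be a component of $U$. In both cases $P$ is small, so $P\ne K$. We first record that
\begin{equation}\label{eq:dom}
\text{if $K$ is a block and $Y$ is a big set anticomplete to $Q$, then } N(K)\subseteq N(Y).
\end{equation}
Indeed, a vertex $x\in N(K)$ has a neighbour in $Q$, so $x\notin Y$. As $Y$ touches $Q\cup\{x\}$, the vertex $x$ has a neighbour in $Y$.

In the second case, $N(P)\subseteq N(X)\cup N(K)$. Either $N(K)=\emptyset$, or $K$ is a block and \eqref{eq:dom} applies to $X$. Thus $N(P)\subseteq N(X)$, and $P$ is a block by Fact~\ref{fact:block}.

In the first case, let $R_i$ be the component of $V\setminus T_i$ containing $P$, and let $B_i:=B(R_i)$.

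\begin{claim}
We have $N(R_i)\subseteq N(B_i)$ for every $i$.
\end{claim}

\begin{proof}
The big set $B_i$ contains a vertex $u\in T_i$, and $u\notin N(R_i)$. Let $t\in N(R_i)$, so that $t\in T_i\setminus B_i$. If $t$ is adjacent to $u$, we are done. Otherwise some component $C$ of $V\setminus T_i$ is adjacent to both $t$ and $u$. Then $C\ne R_i$, so $C$ is anticomplete to $R_i$. Since $C$ is adjacent to $u\in B_i$, it is contained in $B_i$, and $t\in N(B_i)$.
\end{proof}

The set $Y:=B_1\cup\dots\cup B_k$ is connected, big and anticomplete to $P$. A vertex of $N(P)$ lies in $N(K)$ or in some $T_i$. In the latter case it lies in $N(R_i)$, and hence in $N(Y)$ by the claim. If $K=V$, or if $Y$ is anticomplete to $Q$, we obtain $N(P)\subseteq N(Y)$, using \eqref{eq:dom} when $K$ is a block. Otherwise $Y\cup Q$ is connected and anticomplete to $P$, and $N(P)\subseteq N(Y\cup Q)$. In all cases $P$ is a block by Fact~\ref{fact:block}.
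\end{proof}

\section{Counting the packings}\label{sec:count}

We keep the notation of Section~\ref{sec:free} and let $\cR$ be the family of the blocks properly contained in $K$. Our goal is to compute $Z(K)$ from the values $Z(R)$, $R\in\cR$.

\subsection{From packings to arbitrary families of blocks}

Define elements $z(R)$, for all blocks $R$ in order of increasing size, by
\begin{equation}\label{eq:z}
Z(R)=\prod_{R'\text{ block},\ R'\subseteq R} z(R').
\end{equation}
By induction each $z(R)$ has constant term $1$, so the required divisions are possible. For an integer-valued function $g(O)$ of a set $O\subseteq V$, let
\[
\langle g\rangle:=\sum_{\cF\subseteq\cR} g\Big(\bigcup_{R\in\cF}R\Big)\prod_{R\in\cF}\big(z(R)-1\big).
\]
Here $\cF$ is an arbitrary subfamily: its members may touch or overlap. The map $g\mapsto\langle g\rangle$ is linear, and for every $U\subseteq V$ we have
\begin{equation}\label{eq:cyl}
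\big\langle[O\subseteq U]\big\rangle=\prod_{R\in\cR,\ R\subseteq U}z(R).
\end{equation}

\begin{lemma}\label{lem:rec}
We have
\[
Z(K)=\big\langle[O\text{ is free}]\big\rangle+\sum_{P\in\cP,\ P\subseteq K,\ P\text{ big}}\lambda\,w(P)\,Z(K\setminus N[P]).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:big}, a packing has at most one big member. The packings in $K$ that have one contribute the sum on the right. The components of the union of a packing are its members, so the remaining packings are those whose union is free.

For $\cS\subseteq\cT$, let $U_\cS:=V\setminus\bigcup_{T\in\cS}T$. By Lemma~\ref{lem:free} and inclusion--exclusion,
\begin{equation}\label{eq:ie}
[O\text{ is free}]=\sum_{\emptyset\ne\cS\subseteq\cT}(-1)^{|\cS|+1}[O\subseteq U_\cS].
\end{equation}
Hence the remaining packings contribute $\sum_{\cS\neq\emptyset}(-1)^{|\cS|+1}Z(K\cap U_\cS)$. By Lemma~\ref{lem:pieces}, the components of $K\cap U_\cS$ belong to $\cR$. Every member of $\cR$ contained in $U_\cS$ lies in exactly one of them. Equations \eqref{eq:z} and \eqref{eq:cyl} therefore give $Z(K\cap U_\cS)=\langle[O\subseteq U_\cS]\rangle$. We conclude by applying \eqref{eq:ie} a second time.
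\end{proof}

The rest of the section shows how to evaluate $\langle[O\text{ is free}]\rangle$ without the exponential sum \eqref{eq:ie}.

\subsection{Two-terminal constraints}

For a connected set $X$ and a set $O$, let $X^O$ be the component of $X\cup O$ containing $X$. It consists of $X$ and of the components of $O$ that touch $X$.

A \emph{constraint} is a pair $(X,B)$ of anticomplete connected sets. A set $O$ \emph{respects} $(X,B)$ if no component of $O$ touches both $X$ and $B$, or equivalently if $X^O$ is anticomplete to $B$. For $U\subseteq V$ and a list $\Lambda$ of constraints, let
\[
W(U,\Lambda):=\big\langle[O\subseteq U\text{ and $O$ respects every constraint of }\Lambda]\big\rangle .
\]
For a single constraint, the next lemma is essentially the algorithm of Provan and Ball \cite{PB84}. It can be iterated because a constraint is checked on each component of $O$ separately.

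\begin{lemma}\label{lem:pb}
Given the values $z(R)$, $R\in\cR$, a set $U$ and a list $\Lambda$ of $d$ constraints, one can compute $W(U,\Lambda)$ with $(n+s)^{O(d+1)}$ operations.
\end{lemma}

\begin{proof}
For $d=0$ we use \eqref{eq:cyl}. Otherwise, let $(X,B)$ be the last constraint and let $\Lambda'$ be the list of the others. Let $\cD$ be the family of the blocks that contain $B$ and are anticomplete to $X$.

If $O$ respects $(X,B)$, let $D(O)\in\cD$ be the component of $V\setminus N[X^O]$ containing $B$. Then $N(D(O))\subseteq N(X^O)$, which is disjoint from $O$. Conversely, suppose that $D\in\cD$ and $O\cap N(D)=\emptyset$. The connected set $X^O$ avoids $N(D)$ and is not contained in $D$, so it is anticomplete to $D$. Therefore $O$ respects $(X,B)$, we have $D\subseteq D(O)$, and $X^O=X^{O\setminus D}$. It follows that, for $D\in\cD$,
\begin{equation}\label{eq:local}
\text{$O$ respects $(X,B)$ and } D(O)=D\iff O\cap N(D)=\emptyset\text{ and }D(O\setminus D)=D.
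\end{equation}

For $D\in\cD$, let
\[
\varphi(D):=\big\langle[O\subseteq U\setminus N[D],\ O\text{ respects }\Lambda'\text{ and }D(O)=D]\big\rangle .
\]
A family $\cF\subseteq\cR$ whose union avoids $N(D)$ splits into its members inside $D$ and its members outside $N[D]$. The unions of these two parts are anticomplete, so $\Lambda'$ is respected by the whole union if and only if it is respected by both. By \eqref{eq:local}, whenever $U\setminus N[D]\subseteq U'\subseteq U$, we have
\begin{equation}\label{eq:split}
\big\langle[O\subseteq U',\ O\text{ respects }\Lambda\text{ and }D(O)=D]\big\rangle=\varphi(D)\,W(U'\cap D,\Lambda').
\end{equation}
Taking $U'=U$ and summing over $D$ gives
\begin{equation}\label{eq:total}
W(U,\Lambda)=\sum_{D\in\cD}\varphi(D)\,W(U\cap D,\Lambda').
\end{equation}

Now let $D_0\in\cD$ and take $U'=U\setminus N[D_0]$. Every $O\subseteq U'$ respects $(X,B)$ and satisfies $D(O)\supseteq D_0$. We sum \eqref{eq:split} over the members $D\supseteq D_0$ of $\cD$. As $W(\emptyset,\Lambda')=1$, we get
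\[
\varphi(D_0)=W(U\setminus N[D_0],\Lambda')-\sum_{D\in\cD,\ D\supsetneq D_0}\varphi(D)\,W\big((U\cap D)\setminus N[D_0],\Lambda'\big).
\]
This computes the values $\varphi(D_0)$ in order of decreasing size, and \eqref{eq:total} then gives $W(U,\Lambda)$. We make $O((b+1)^2)$ recursive calls, each with $d-1$ constraints, and the bound follows.
\end{proof}

Constraints are enough to express that $X^O$ is small.

\begin{lemma}\label{lem:mobius}
Let $X$ be a connected set, and let $\cB_X$ be the family of the members of $\cB$ anticomplete to $X$. One can compute in polynomial time integers $\mu(B)$, $B\in\cB_X$, such that for every $O\subseteq V$,
\[
[X^O\text{ is small}]=\sum_{B\in\cB_X}\mu(B)\,[O\text{ respects }(X,B)].
\]
\end{lemma}

\begin{proof}
Define $\mu$, in order of increasing size, by requiring that $\sum_{B\in\cB_X,\,B\subseteq B'}\mu(B)=1$ for every $B'\in\cB_X$. These integers have $O(b)$ bits. If $X^O$ is big, it touches every member of $\cB$, and both sides are $0$. If $X^O$ is small, then $B':=B(X^O)$ belongs to $\cB_X$. By Lemma~\ref{lem:big}, the set $O$ respects $(X,B)$ exactly when $B\subseteq B'$, so both sides are $1$.
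\end{proof}

\subsection{A decision tree for free sets}

We build a binary decision tree that asks two kinds of questions about an unknown set $O$. A \emph{vertex question} asks whether $v\in O$. A \emph{set question} asks whether $X^O$ is small.

Each node carries a triple $(D,Y,\cC)$. The set $D\subseteq V$ holds vertices known to be outside $O$. The set $Y\subseteq V\setminus D$ holds vertices that can safely be added to $O$. The family $\cC\subseteq\cT$ holds the remaining candidates. The root carries $(\emptyset,\emptyset,\cT)$, and we maintain the following two properties.
\begin{itemize}
\item[(a)] The intersection of $Y$ with each component of $V\setminus D$ is connected or empty.
\item[(b)] Every member of $\cC$ is disjoint from $Y$.
\end{itemize}

A node is a \emph{rejecting leaf} if $\cC=\emptyset$. It is an \emph{accepting leaf} if $\cC\ne\emptyset$ and $V\setminus D$ is free. At any other node, choose a big component $C$ of $V\setminus D$, and let $X_0:=Y\cap C$. By (a), we can order $C\setminus X_0$ as $v_1,\dots,v_r$ so that $X_i:=X_0\cup\{v_1,\dots,v_i\}$ is connected for every $i\ge1$.

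Let $m_i$ be the number of members of $\cC$ disjoint from $X_i$. We have $m_0=|\cC|$ by (b), and $m_r=0$ because $C$ is big. Let $i\ge1$ be the first index with $m_i\le\frac23|\cC|$. There are two cases.

\begin{enumerate}
\item If $m_i\ge\frac13|\cC|$, ask whether $X_i^O$ is small. The children carry
\begin{align*}
\text{yes:}&\quad (D,\ Y\cup X_i,\ \{T\in\cC\mid T\cap X_i=\emptyset\}),\\
\text{no:}&\quad (D,\ Y,\ \{T\in\cC\mid T\cap X_i\ne\emptyset\}).
\end{align*}
\item If $m_i<\frac13|\cC|$, ask whether $v_i\in O$. The children carry
\begin{align*}
\text{yes:}&\quad (D,\ Y,\ \{T\in\cC\mid v_i\notin T\}),\\
\text{no:}&\quad (D\cup\{v_i\},\ Y,\ \cC).
\end{align*}
\end{enumerate}
Properties (a) and (b) are preserved. For the last child, this is because $v_i\notin Y$, so the connected set $Y\cap C$ stays inside one component.

We call a negative answer to a vertex question \emph{cheap}, and every other answer \emph{costly}. The family $\cT$ is non-empty by Lemma~\ref{lem:free}, and we let $\ell:=\lfloor\log_{3/2}|\cT|\rfloor+1$.

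\begin{lemma}\label{lem:size}
A path from the root to a leaf has at most $n$ cheap answers and at most $\ell$ costly answers. The tree has at most $(2n+2\ell+1)^{\ell}$ leaves.
\end{lemma}

\begin{proof}
A cheap answer adds a new vertex to $D$. A costly answer multiplies $|\cC|$ by at most $\frac23$. This is clear in the first case. In the second case, $v_i$ belongs to at least $m_{i-1}-m_i>\frac13|\cC|$ members of $\cC$. Since $\cC\ne\emptyset$ at internal nodes, a path has at most $\ell$ costly answers. Finally, a leaf is determined by the positions and the values of the costly answers on its path.
\end{proof}

\begin{lemma}\label{lem:correct}
A set $O\subseteq V$ reaches an accepting leaf if and only if it is free.
\end{lemma}

\begin{proof}
If $O$ reaches a node $(D,Y,\cC)$, then $O\cap D=\emptyset$. Hence a set that reaches an accepting leaf is free. For the converse, let $O$ be free.

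\begin{claim}
At every node $(D,Y,\cC)$ reached by $O$, the set $O\cup Y$ is free, and every $T\in\cT$ disjoint from $O\cup Y$ belongs to $\cC$.
\end{claim}

\begin{proof}
This holds at the root. We assume it at a node and check the child reached by $O$.

Suppose that the question is a set question and $X_i^O$ is small. The set $O\cup Y\cup X_i$ avoids $D$, and its intersection with $C$ is $(O\cap C)\cup X_i$. Its component containing $X_i$ is therefore $X_i^O$. Its other components are contained in $O\cup Y$, so they are small too. A member of $\cT$ disjoint from $O\cup Y\cup X_i$ belongs to $\cC$ and avoids $X_i$, so it is kept.

Suppose that the question is a set question and $X_i^O$ is big. Every $T\in\cT$ meets $X_i^O\subseteq X_i\cup O$. If $T$ is disjoint from $O\cup Y$, it must meet $X_i$, so it is kept.

Suppose that the question is a vertex question. If $v_i\in O$, only sets that meet $O$ are discarded. If $v_i\notin O$, neither $Y$ nor $\cC$ changes.
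\end{proof}

By the claim and Lemma~\ref{lem:free}, we have $\cC\ne\emptyset$ at every node reached by $O$. The leaf it reaches is thus accepting.
\end{proof}

\begin{lemma}\label{lem:eval}
Given the values $z(R)$, $R\in\cR$, one can compute $\langle[O\text{ is free}]\rangle$ with $(n+s)^{O(\log(n+s))}$ operations.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:correct}, $[O\text{ is free}]$ is the sum, over the accepting leaves, of the indicator that $O$ reaches the leaf. For a leaf $(D,Y,\cC)$, this indicator is the product of $[O\cap D=\emptyset]$, which accounts for all the cheap answers, and of at most $\ell$ factors of the forms
\[
1-[v\notin O],\qquad [X^O\text{ is small}],\qquad 1-[X^O\text{ is small}].
\]
We substitute the formula of Lemma~\ref{lem:mobius} and expand the product. This yields at most $(b+2)^\ell$ terms. Each of them is an integer multiple of a function $[O\subseteq U\text{ and $O$ respects }\Lambda]$, where $\Lambda$ has at most $\ell$ constraints. We evaluate each term with Lemma~\ref{lem:pb}.

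By Theorem~\ref{thm:list}, we have $\ell=O(\log(n+s))$. By Lemma~\ref{lem:size}, the tree has $(n+s)^{O(\ell)}$ nodes, and each node is built in time polynomial in $n+s$. The total cost is $(n+s)^{O(\ell)}$.
\end{proof}

\subsection{The algorithm}

The blocks are processed from the smallest to the largest, each with its own bramble.

\begin{framed}
\noindent\textbf{Algorithm} \textsf{CountPackings}$(G,\cP,w)$, for a connected graph $G$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item List the blocks and the potential maximal cliques of $G$.
\item For each block $K$ in order of increasing size, and then for $K=V$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item compute $\cG$, $\cB$ and $\cT$ as in Section~\ref{sec:free};
\item compute $\langle[O\text{ is free}]\rangle$ by Lemma~\ref{lem:eval};
\item compute $Z(K)$ by Lemma~\ref{lem:rec};
\item if $K$ is a block, compute $z(K)$ from \eqref{eq:z}.
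\end{enumerate}
\item Return $Z(V)$.
\end{enumerate}
\end{framed}

Step 2(b) uses only the values $z(R)$ of blocks properly contained in $K$. In Step 2(c), each $Z(K\setminus N[P])$ is a product of known values, by Lemma~\ref{lem:pieces}. The loop is executed $b+1\le ns+1$ times.

When the weights are integers, the coefficients of $Z(V)$ have absolute value at most $H:=(1+\sum_{P}|w(P)|)^n$. We can then run the algorithm with $A=\mathbb{Z}/(2H+1)\mathbb{Z}$ and recover them from their residues. This proves the following statement, which contains the Main Theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $n$ vertices and $s$ minimal separators, and let $\cP$ be a list of connected sets with weights in a commutative ring. The polynomial $Z(V)$ can be computed deterministically with $(|\cP|+1)\cdot(n+s)^{O(\log(n+s))}$ ring operations and elementary steps. For integer weights, the same bound holds for the running time, up to a factor polynomial in the input size.
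\end{theorem}

\section{Applications to tame classes}\label{sec:app}

The following corollary contains the Main Corollary.

\begin{corollary}\label{cor:tame}
Fix a tame class. Given an $n$-vertex graph $G$ of the class and an integer $k$, one can count in time $n^{O(\log n)}$:
\begin{enumerate}
\item the independent sets of size $k$, and the maximum independent sets;
\item the induced subgraphs with $k$ components, each isomorphic to a member of a fixed finite family of connected graphs, and in particular the induced matchings with $k$ edges;
\item the sets of $k$ vertices at pairwise distance at least $d$, for any given even $d\geq 2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:main} with unit weights and read off the coefficient of $\lambda^k$, or the leading coefficient for maximum independent sets. In the first case, $\cP$ is the list of singletons. In the second, it is the list of the $n^{O(1)}$ vertex sets that induce a member of the family. In the third, it contains for each vertex the ball of radius $d/2-1$ around it. Two such balls are anticomplete exactly when their centres are at distance at least $d$.
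\end{proof}

Negative weights give a consequence for hypergraphs. Recall that the incidence graph of a hypergraph joins each hyperedge to its vertices.

\begin{corollary}
If the incidence graph of a hypergraph has $n$ vertices and $s$ minimal separators, then its transversals can be counted in time $(n+s)^{O(\log(n+s))}$.
\end{corollary}

\begin{proof}
Give weight $1$ to the vertices of the hypergraph and weight $-1$ to its hyperedges. At $\lambda=1$, the weighted independence polynomial of the incidence graph equals $\sum_J(-1)^{|J|}2^{u(J)}$, where $J$ ranges over the sets of hyperedges and $u(J)$ is the number of vertices lying in no member of $J$. By inclusion--exclusion, this is the number of transversals.
\end{proof}

\section{Conclusion}

We have shown that the double counting inherent in dynamic programming over potential maximal cliques can be removed, for independent sets and packings, at a quasi-polynomial cost.

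Two questions remain. The first is whether the running time can be made polynomial in $n+s$. Lemma~\ref{lem:eval} is the only step of the algorithm that is not polynomial, so a polynomial evaluation of $\langle[O\text{ is free}]\rangle$ would suffice. The second is whether the method extends to the full setting of \cite{FTV15}, where the solutions are induced subgraphs of bounded treewidth satisfying a formula of counting monadic second-order logic.

\begin{thebibliography}{99}

\bibitem{ACDTTV22} T.~Abrishami, M.~Chudnovsky, C.~Dibek, S.~Thomass\'e, N.~Trotignon, K.~Vu\v{s}kovi\'c. Graphs with polynomially many minimal separators. \emph{J. Combin. Theory Ser. B} 152 (2022).

\bibitem{AKW26} A.~Anand, E.~Kipouridis, K.~W\k{e}grzycki. Counting over unbreakable decompositions: a single-exponential parameterized algorithm for Minimum Bisection. arXiv:2611.08202 (2026).

\bibitem{BBC00} A.~Berry, J.-P.~Bordat, O.~Cogis. Generating all the minimal separators of a graph. \emph{Internat. J. Found. Comput. Sci.} 11 (2000).

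\bibitem{BT01} V.~Bouchitt\'e, I.~Todinca. Treewidth and minimum fill-in: grouping the minimal separators. \emph{SIAM J. Comput.} 31 (2001).

\bibitem{BT02} V.~Bouchitt\'e, I.~Todinca. Listing all potential maximal cliques of a graph. \emph{Theoret. Comput. Sci.} 276 (2002).

\bibitem{BCM15} J.~Brault-Baron, F.~Capelli, S.~Mengel. Understanding model counting for $\beta$-acyclic CNF-formulas. \emph{STACS} (2015).

\bibitem{DM19} M.~Dyer, H.~M\"uller. Counting independent sets in cocomparability graphs. arXiv:1808.09853 (2018).

\bibitem{FTV15} F.~V.~Fomin, I.~Todinca, Y.~Villanger. Large induced subgraphs via triangulations and CMSO. \emph{SIAM J. Comput.} 44 (2015).

\bibitem{FV10} F.~V.~Fomin, Y.~Villanger. Finding induced subgraphs via minimal triangulations. \emph{STACS} (2010).

\bibitem{FK96} M.~L.~Fredman, L.~Khachiyan. On the complexity of dualization of monotone disjunctive normal forms. \emph{J. Algorithms} 21 (1996).

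\bibitem{Gya87} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.} 19 (1987).

\bibitem{OUU08} Y.~Okamoto, T.~Uno, R.~Uehara. Counting the number of independent sets in chordal graphs. \emph{J. Discrete Algorithms} 6 (2008).

\bibitem{PB83} J.~S.~Provan, M.~O.~Ball. The complexity of counting cuts and of computing the probability that a graph is connected. \emph{SIAM J. Comput.} 12 (1983).

\bibitem{PB84} J.~S.~Provan, M.~O.~Ball. Computing network reliability in time polynomial in the number of cuts. \emph{Oper. Res.} 32 (1984).

\bibitem{SS05} A.~D.~Scott, A.~D.~Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.} 118 (2005).

\bibitem{ST93} P.~D.~Seymour, R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} 58 (1993).

\end{thebibliography}

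\end{document}
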